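# Do Nonparametric IV Residuals Need Spectral Calculus?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babii and Florens test the separability of unobservables by checking whether nonparametric IV residuals are independent of the instrument. Their main theorem is a uniform linear expansion of the residual-based independence process. We give a short proof of this expansion from a subset of their assumptions. One identity, the first-order condition of the Tikhonov estimator, yields both the convergence rate and the linearization. Uniformity of the linear term follows from a variance computation. We also correct a centering constant and identify a smoothing bias that the stated kernel condition does not remove. Finally, we show that the original assumptions are incompatible for regressors on $\mathbf R^p$. The proof therefore covers periodic regressors as well, for which all of them can be met.

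## 1 Introduction

Empirical models with endogenous regressors usually add an unobserved error to a function of observables. Economic theory seldom guarantees this form, so it is useful to test it. Babii and Florens (2017), henceforth BF, estimate the separable model by nonparametric IV and ask whether the residuals are independent of the instrument. Their main result, Theorem 3.1 of the arXiv text, approximates the associated empirical process uniformly by a sum of i.i.d. terms. The limit laws of their test statistics are derived from it.

The result connects nonparametric IV estimation, as in Newey and Powell (2003) and Darolles, Fan, Florens, and Renault (2011), with the theory of residual empirical processes, as in Akritas and Van Keilegom (2001) and Neumeyer and Van Keilegom (2010). Later work on Tikhonov-regularized IV estimators includes Beyhum, Florens, Lapenta, and Van Keilegom (2022) and Girard and Lapenta (2026). These papers treat a single moment or functional, and the former notes that the full independence process would be harder to analyze. We know of no second proof of the theorem of BF.

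Most of the original proof concerns the estimator. Its error is split into five terms to obtain a rate. It is split again, with further subdivisions, to linearize a family of functionals. The terms are bounded through resolvent identities and fractional powers of operators, using Engl, Hanke, and Neubauer (1996, Corollary 8.22).

In this paper, we replace both decompositions by the first-order condition of the estimator, written in the inner product of the penalized criterion. Testing this condition against the estimation error gives the rate. Testing it against a Riesz representer gives the linearization. A shift of the target absorbs the kernel bias beforehand. The linear term needs no entropy argument, because the IV operator is Hilbert–Schmidt.

The ingredients have precedents. Regularization in Hilbert scales goes back to Natterer (1984). The closest antecedent of our rate bound is the variational estimate of Egger and Hofmann (2018) for a known operator. Riesz representers in a weak norm come from Ai and Chen (2003) and Chen and Pouzo (2015); see also Severini and Tripathi (2012). The shift of the target is the twicing device; see Newey, Hsieh, and Robins (2004). The passage from errors to residuals follows the standard scheme, also used by BF, in the form given by van der Vaart and Wellner (2007). Our contribution is to combine these tools into a short proof.

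The printed theorem also needs repair. Its assumptions cannot hold simultaneously on $\mathbf R^p$, so it is literally true for an empty reason. We do not count this as a proof. We give one argument for regressors on $\mathbf R^p$ and on the torus, where the assumptions are consistent. The conclusion then requires two corrections, both of them necessary.

Section 2 describes the model. Section 3 states the theorem and compares it with the original. Section 4 gives an example, and Section 5 concludes. The proofs are in the Appendix.

## 2 The separable model

We observe $Y\in\mathbf R$, regressors $Z\in\mathcal Z$, and instruments $W\in\mathbf R^q$. The domain $\mathcal Z$ is either $\mathbf R^p$, as in BF, or the torus $\mathbf T^p=(\mathbf R/2\pi\mathbf Z)^p$. The IV regression $\varphi$ and its error $U$ satisfy

$$Y=\varphi(Z)+U,\qquad \mathbb E[U|W]=0 .$$

Equivalently, $T\varphi=r$, where $r(w)=\mathbb E[Y|W=w]f_W(w)$ and

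$$T:L_2(\mathcal Z)\to L_2(\mathbf R^q),\qquad (Tx)(w)=\int x(z)f_{ZW}(z,w)\,dz .$$

Suppose that $Y=\Phi(Z,\varepsilon)$ with $\varepsilon$ independent of $W$, and that $T$ is injective. BF observe that additive separability of $\Phi$ then makes $U$ independent of $W$. This is the hypothesis being tested, and we do not impose it.

## 3 Independence process

### 3.1 Estimation in Sobolev spaces

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and inner product of $L_2$ under Lebesgue measure. Let $L$ be the Fourier multiplier with symbol $\langle\omega\rangle=(1+|\omega|^2)^{1/2}$. The Sobolev space $H^v$ has inner product $\langle x,y\rangle_v=\langle L^vx,L^vy\rangle$ and norm $\|x\|_v$.

For a univariate kernel $K$ and a bandwidth $h=h_n$, put $K_h(v)=\prod_jh^{-1}K(v_j/h)$, periodized on the torus. Write $Sx=K_h*x$, both on $\mathcal Z$ and on $\mathbf R^q$. Define

$$\hat r(w)=\frac1n\sum_{i=1}^nY_iK_h(W_i-w),\qquad \hat f_{ZW}(z,w)=\frac1n\sum_{i=1}^nK_h(Z_i-z)K_h(W_i-w),$$

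and let $\hat T$ be the integral operator with kernel $\hat f_{ZW}$. For $\alpha=\alpha_n>0$, the estimator is

$$\hat\varphi=\operatorname*{arg\,min}_{x\in H^s}\ \|\hat Tx-\hat r\|^2+\alpha\|x\|_s^2 .$$

### 3.2 Expansion of the process

Let $\hat U_i=Y_i-\hat\varphi(Z_i)$, and let $\hat F$ denote empirical distribution functions. The process of interest is

$$\mathbb G_n(u,w)=\sqrt n\left(\hat F_{\hat UW}(u,w)-\hat F_{\hat U}(u)\hat F_W(w)\right).$$

Each assumption below follows directly from the assumption of BF with the same number, together with the restrictions on $s$ and $t$ in their Assumption 3.4.

**Assumption 3.1.** For some $a,b>0$ with $b-a=2s>p$: (i) $\|Tx\|\sim\|x\|_{-a}$ for $x\in L_2(\mathcal Z)$; (ii) $\varphi\in H^b$.

BF require an analogue of (i) at every level of the Sobolev scale. One level is enough here. For $\phi\in H^a$, it gives $|\langle x,\phi\rangle|\lesssim\|Tx\|\|\phi\|_a$. Hence there is a unique $J\phi$ in the closure $\mathcal R$ of the range of $T$ such that

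$$T^*J\phi=\phi,\qquad\text{and}\qquad \|J\phi\|\lesssim\|\phi\|_a. \tag{1}$$

We have $J\phi=T(T^*T)^{-1}\phi$ whenever the right side is defined.

**Assumption 3.2.** (i) The data are i.i.d., $\mathbb E|Z|<\infty$, and $\mathbb E[U^2|W]\le C$. (ii) $(U,Z,W)$ has a density, and $f_Z,f_W,f_{U|Z}$ are bounded. (iii) $f_{ZW}\in H^t$ for some $t>(p+q)/2$. (iv) $K$ has bounded variation and $\int K=1$. For some integer $l\ge t$, $\int|v|^l|K(v)|dv<\infty$ and $\int v^kK(v)dv=0$ for $k=1,\dots,l$.

The moment condition on $Z$ is void on the torus. For $u\in\mathbf R$ and $w\in\mathbf R^q\cup\{\infty\}$, put

$$\Gamma_{u,w}(z)=\int_{\{v\le w\}}f_{UZW}(u,z,v)\,dv,\qquad \rho_{u,w}=\Gamma_{u,w}-F_W(w)\Gamma_{u,\infty}.$$

Thus $\Gamma_{u,\infty}=f_{UZ}(u,\cdot)$.

**Assumption 3.3.** (i) $\Gamma_{u,w}(z)$ is Lipschitz in $u$, uniformly in $(z,w)$. (ii) $\sup_{u,w}\|\Gamma_{u,w}\|_{2a}<\infty$.

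BF impose bounded derivatives in (i) and smoothness of order $\kappa>2a\vee(a+q/2)$ in (ii).

**Assumption 3.4.** As $n\to\infty$, $h\to0$ and: (i) $nh^{p+q}\alpha\to\infty$ and $h^{2t}/\alpha\to0$; (ii) $\sqrt n\,h^q\alpha^{2a/(a+b)}\to\infty$; (iii) $n\alpha^2\to0$ and $nh^{2(b\wedge2t)}\to0$.

These are five of the nine rate conditions of BF.

**Theorem 3.1.** *Under Assumptions 3.1–3.4, uniformly in $(u,w)\in\mathbf R\times\mathbf R^q$,*

$$\begin{aligned}\mathbb G_n(u,w)=\frac1{\sqrt n}\sum_{i=1}^n\Big\{&\big(\mathbf 1_{\{U_i\le u\}}-F_U(u)\big)\big(\mathbf 1_{\{W_i\le w\}}-F_W(w)\big)\\&+U_i\,(J\rho_{u,w})(W_i)\Big\}+B_n(u,w)+o_P(1),\end{aligned}$$

*where $B_n(u,w)=\sqrt n\langle\varphi-S\varphi,\rho_{u,w}\rangle$. If $l\ge b\wedge2t$, then $\sup_{u,w}|B_n(u,w)|\to0$.*

The term $U_i(J\rho_{u,w})(W_i)$ is $\delta_{u,w}(U_i,W_i)$ in the notation of BF. The conclusion differs from theirs in two ways.

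First, expanding the product gives the constant $F_U(u)F_W(w)$, where their statement has $F_{UW}(u,w)$. Their own proof produces $F_UF_W$. The two agree under independence. Otherwise the two formulas differ by $\sqrt n(F_{UW}-F_UF_W)$.

Second, their statement has no term $B_n$. Their proof uses the bound $\|\varphi-S\varphi\|\lesssim h^b$, under which $B_n$ does vanish. This bound does not follow from $l\ge t$, and Section 4 shows that $B_n$ can diverge. Theorem 3.1 keeps their kernel condition and shows that the bias can be omitted exactly when $\sup|B_n|\to0$.

The next result explains why we include the torus.

**Proposition 3.1.** *If $\mathcal Z=\mathbf R^p$, then Assumption 3.1 (i) is incompatible with $f_{ZW}\in L_2$.*

On $\mathbf R^p$, therefore, neither their theorem nor ours has any instances. Our proof is nevertheless the same on both domains, and it invokes Proposition 3.1 at only one point. The entropy bound that we cite for $\mathbf R^p$ requires $\mathbb E|Z|^\nu<\infty$ for some $\nu>p/2$. This is assumed when $p=1$. When $p\ge2$, only Proposition 3.1 makes it redundant. The issue does not arise on the torus.

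## 4 Can the assumptions be met?

We give a design on the circle that satisfies the full list of assumptions of BF, including those we dropped.

Let $p=1$, $q=6$, and $\varphi(z)=\cos z$. Let $f_U$ be the standard normal density. Put $f_W(w)=\prod_jf_0(w_j)$, where the density $f_0(v)\propto(\sin(v/16)/v)^4$ has Fourier transform supported in $[-1/4,1/4]$. With $\sigma(w)=w_1+\dots+w_6$, define

$$f_{UZW}(u,z,w)=\frac{f_U(u)f_W(w)}{2\pi}\Big[1+\tfrac14\tanh(u)\cos z+\tfrac14\sum_{k\ge1}k^{-5}\cos\big(k(z-\sigma(w))\big)\Big].$$

This is a density under which $Z$ is uniform, $U$ is independent of $W$, and $\mathbb E[U|Z]\ne0$. The moment and boundedness conditions are immediate.

The operator $T$ maps $1$ to $f_W$, and $e^{ikz}$ to $\frac18|k|^{-5}f_We^{ik\sigma}$ for $k\neq0$. These images have disjoint spectra near the points $(k,\dots,k)$. Hence $\|Tx\|_v\sim\|x\|_{v-5}$ for every $v$, so $a=5$, and $f_{ZW}\in H^4$. Integration by parts gives $\int_{-\infty}^{w_j}f_0(v)e^{ikv}dv=O(1/|k|)$ uniformly in $w_j$. The Fourier coefficients of $\Gamma_{u,w}$ are therefore uniformly $O(|k|^{-11})$, and the smoothness condition of BF holds with $\kappa=10.25$.

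Take $t=4$, $s=95$, $b=195$, $h=n^{-1/15}$, and $\alpha=n^{-0.52}$. Substitution verifies all nine rate conditions of BF, with their auxiliary index $c=1$. If $l\ge8$, Theorem 3.1 gives their expansion with no bias term.

Now let $K$ be continuous, symmetric, compactly supported, and of bounded variation, with first nonzero moment of positive order equal to the sixth. Then $l=5\ge t$, as BF require. We have $\varphi-S\varphi=c_h\cos z$ with $|c_h|\sim h^6$, so

$$B_n(u,w)=\tfrac18\sqrt n\,c_h\,f_U(u)\,\mathbb E\big[\cos(\sigma(W))\mathbf 1_{\{W\le w\}}\big].$$

Thus $\sup|B_n|\sim n^{1/10}$, and the expansion without $B_n$ fails.

## 5 Conclusions

The expansion behind the separability test follows from the first-order condition of the estimator, a variance computation, and a standard Donsker argument. The proof also shows that the kernel may need a higher order than BF state. Unbounded regressors call for a different link between $T$ and the penalty, and we do not develop one here.

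## Appendix: Proofs

**Notation.** We write $x\lesssim y$ for $x\le Cy$, $x\sim y$ for bounds in both directions, and $x\lesssim_Py$ for $x=O_P(y)$. The sample average is $P_n$, and probabilities are outer where necessary. Put

$$\hat\Delta=\hat\varphi-\varphi,\quad D=\hat T-T,\quad \eta=(nh^q)^{-1/2},\quad\zeta=(nh^{p+q})^{-1/2}+h^t,\quad N=\alpha^{-1/(a+b)} .$$

Then $\alpha=N^{-2(a+s)}$, and Assumption 3.4 says that

$$\zeta^2=o(\alpha),\qquad\alpha=o(n^{-1/2}),\qquad N^a\eta=o(n^{-1/4}),\qquad h^{b\wedge2t}=o(n^{-1/2}). \tag{A.1}$$

For large $n$, we have $N\ge1$ and $n^{-1/2}\le\eta\le\zeta=o(n^{-1/4})$.

### A.1 The regularized estimator

Equip $H^s$ with the inner product

$$[x,y]=\langle Tx,Ty\rangle+\alpha\langle x,y\rangle_s$$

and its norm $\|x\|_*$. Under Assumption 3.1,

$$\|x\|_{-a}\lesssim\|x\|_*,\qquad\|x\|\lesssim N^a\|x\|_*,\qquad|\langle\psi,x\rangle_s|\le\|\psi\|_b\|x\|_{-a}. \tag{A.2}$$

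For the second bound, split the frequencies at $\langle\omega\rangle=N$ to get $\|x\|^2\le N^{2a}\|x\|_{-a}^2+N^{-2s}\|x\|_s^2$. The third is the Cauchy–Schwarz inequality with $2s-b=-a$.

The following deterministic lemma is the core of the proof.

**Lemma A.1.** *Let Assumption 3.1 hold. For $\psi\in H^b$, put $d=\hat\varphi-\psi$ and $e=\hat r-\hat T\psi$. If $\|Dx\|\le\epsilon\|x\|_*$ on $H^s$ with $\epsilon\le1/4$, then for all $x\in H^s$,*

$$\|d\|_*\lesssim\|e\|+\alpha\|\psi\|_b,\qquad\big|[d,x]-\langle e,Tx\rangle\big|\lesssim\big(\epsilon\|e\|+\alpha\|\psi\|_b\big)\|x\|_* .$$

*Proof.* The first-order condition for $\hat\varphi$ is

$$\alpha\langle\hat\varphi,x\rangle_s=\langle e-\hat Td,\hat Tx\rangle,\qquad x\in H^s. \tag{A.3}$$

Substituting $\hat\varphi=\psi+d$ and $\hat T=T+D$ gives

$$[d,x]-\langle e,Tx\rangle=\langle e-\hat Td,Dx\rangle-\langle Dd,Tx\rangle-\alpha\langle\psi,x\rangle_s .$$

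By (A.2) and $\|\hat Td\|\le2\|d\|_*$, the right side is at most

$$\big(\epsilon\|e\|+3\epsilon\|d\|_*+C\alpha\|\psi\|_b\big)\|x\|_*$$

in absolute value. Taking $x=d$ and using $3\epsilon\le3/4$ proves the first claim. Inserting the first claim into the same bound proves the second. ∎

**Proposition A.1.** *Under Assumptions 3.1, 3.2, and 3.4:*

*(i) $\|\hat\Delta\|=o_P(n^{-1/4})$;*

*(ii) for some $m>p$ and $M<\infty$, $\Pr(\|\hat\Delta\|_m\le M)\to1$;*

*(iii) uniformly over $\|\phi\|_{2a}\le1$,*

$$\langle\hat\Delta,\phi\rangle=P_n\big[U(J\phi)(W)\big]+\langle\varphi-S\varphi,\phi\rangle+o_P(n^{-1/2}).$$

*Proof.* We apply Lemma A.1 to the shifted target $\psi=2\varphi-S\varphi$, so that $\hat\Delta=d+(\varphi-S\varphi)$. Put $\xi=P_n[UK_h(W-\cdot)]$. The kernel bounds in Lemma A.3 below give

$$\|\psi\|_b\lesssim1,\qquad\|D\|_{\rm op}\lesssim_P\zeta,\qquad\|e\|\lesssim_P\eta,\qquad\|e-\xi\|=o_P(n^{-1/2}).$$

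By (A.2), we may take $\epsilon=CN^a\|D\|_{\rm op}$. Then $\epsilon\eta\lesssim_P\zeta N^a\eta=o(n^{-1/2})$ by (A.1), and in particular $\epsilon=o_P(1)$. Lemma A.1 yields

$$\|d\|_*\lesssim_P\eta,\qquad\sup_{\|x\|_*\le1}\big|[d,x]-\langle\xi,Tx\rangle\big|=o_P(n^{-1/2}). \tag{A.4}$$

*Part (i).* By (A.2), (A.4), and Lemma A.3, $\|\hat\Delta\|\lesssim_PN^a\eta+h^{b\wedge t}=o(n^{-1/4})$.

*Part (ii).* We first check that $a>p$. Take orthonormal functions $\phi_k$, $k\in\mathbf Z^p$, with spectra within distance $1/4$ of $k$. On the torus, these are the normalized exponentials. Since $(TL^t\phi_k)(w)=\langle\phi_k,L^tf_{ZW}(\cdot,w)\rangle$, Assumption 3.1 (i) and Bessel's inequality give

$$\sum_k\langle k\rangle^{2(t-a)}\lesssim\sum_k\|TL^t\phi_k\|^2\le\|f_{ZW}\|_t^2<\infty .$$

Hence $a>t+p/2>p$. Put $m=a\wedge2s>p$.

Equation (A.3) says that $\alpha L^{2s}\hat\varphi=\hat T^*y$ with $y=e-\hat Td$, and $\|y\|\lesssim_P\eta$. By duality, Assumption 3.1 (i) gives $\|T^*y\|_a\lesssim\|y\|$. Let $\Pi$ be the projection onto the frequencies with $\langle\omega\rangle>N$. Then

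$$\begin{aligned}\|\Pi\hat\varphi\|_m&\lesssim\alpha^{-1}N^{m-2s}\big(N^{-a}+\|D\|_{\rm op}\big)\|y\|\lesssim_PN^{m+a}\eta+\zeta^2/\alpha,\\ \|(I-\Pi)d\|_m&\le N^{m+a}\|d\|_{-a}\lesssim_PN^{m+a}\eta .\end{aligned}$$

Both bounds tend to zero by (A.1), because $N^{m+a}\eta\le N^{2a}\eta\le\sqrt n(N^a\eta)^2$. The remaining part of $\hat\Delta$ is $(I-\Pi)\psi-\varphi$, which is bounded in $H^b\subset H^m$.

*Part (iii).* For $g\in\mathcal R$, let $x_g$ minimize $\|Tx-g\|^2+\alpha\|x\|_s^2$ over $H^s$, and put $Qg=Tx_g$. The first-order condition is $[x,x_g]=\langle Tx,g\rangle$ for all $x\in H^s$. Thus $Q$ is linear and $\|Qg\|\le\|x_g\|_*\le\|g\|$. Since $TH^s$ is dense in $\mathcal R$, the minimum tends to zero with $\alpha$, so $Qg\to g$. The operators $S$ are uniformly bounded and converge strongly to $I$. Hence $SQg\to g$ as well.

Take $g=J\phi$. By (1) and (A.4), uniformly over $\|\phi\|_{2a}\le1$,

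$$\langle d,\phi\rangle=\langle Td,g\rangle=[d,x_g]=\langle\xi,Qg\rangle+o_P(n^{-1/2})=P_n\big[U(SQg)(W)\big]+o_P(n^{-1/2}).$$

It remains to replace $SQg$ by $g$. Let $(\phi_k)$ now be an orthonormal basis of $L_2(\mathcal Z)$, and put $g_k=JL^{-2a}\phi_k$. By (1) and Assumption 3.1 (i),

$$\sum_k\|g_k\|^2\lesssim\sum_k\|\phi_k\|_{-a}^2\lesssim\sum_k\|T\phi_k\|^2=\|f_{ZW}\|^2<\infty .$$

Every $\phi$ with $\|\phi\|_{2a}\le1$ has $J\phi=\sum_kc_kg_k$ with $\sum_kc_k^2\le1$. Outside a single null set, these series converge pointwise and are continuous in $\phi$. They define the version of $J\phi$ that is evaluated at the $W_i$.

Apply the Cauchy–Schwarz inequality in $k$. Since $\mathbb E[U|W]=0$, and $\mathbb E[U^2|W]$ and $f_W$ are bounded,

$$\begin{aligned}\mathbb E\sup_{\|\phi\|_{2a}\le1}\Big|\sqrt nP_n\big[U(SQJ\phi-J\phi)(W)\big]\Big|^2&\le\sum_k\mathbb E\big[U^2(SQg_k-g_k)^2(W)\big]\\&\lesssim\sum_k\|SQg_k-g_k\|^2 .\end{aligned}$$

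Each term of the last sum tends to zero and is at most $C\|g_k\|^2$. Dominated convergence completes the proof. ∎

### A.2 Distribution of the residuals

**Lemma A.2.** *Under Assumptions 3.1–3.4, uniformly in $u\in\mathbf R$ and $w\in\mathbf R^q\cup\{\infty\}$,*

$$\hat F_{\hat UW}(u,w)=\hat F_{UW}(u,w)+\langle\hat\Delta,\Gamma_{u,w}\rangle+o_P(n^{-1/2}).$$

*Proof.* We use the published results (E1)–(E3) stated in Section A.4. Let $\mathcal B=\{x:\|x\|_m\le M\}$ be the ball in Proposition A.1 (ii). On $\mathbf R^p$, take the moment order $\nu>p/2$ discussed after Proposition 3.1, and decrease $m$ so that $p<m<\nu+p/2$.

By (E1), $\mathcal B$ is covered by $\exp(C\tau^{-p/m})$ brackets $[\underline x,\overline x]$ with $\mathbb E(\overline x-\underline x)(Z)\le\tau$. We may assume that each bracket meets $\mathcal B$, so that $\mathbb E|\underline x(Z)|$ and $\mathbb E|\overline x(Z)|$ are bounded. Take a grid $(u_j)$ of $O(\tau^{-2})$ points with mesh at most $\tau$ on $[-1/\tau,1/\tau]$, and add $\pm\infty$. The brackets

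$$\big[\mathbf 1_{\{U\le u_j+\underline x(Z)\}},\ \mathbf 1_{\{U\le u_{j+1}+\overline x(Z)\}}\big]$$

cover the class $\{\mathbf 1_{\{U\le u+x(Z)\}}:u\in\mathbf R,\ x\in\mathcal B\}$. The two ends of each bracket differ with probability $O(\tau)$. This follows from the bound on $f_{U|Z}$ for finite grid intervals, and from Markov's inequality for the two infinite ones.

The brackets thus have $L_2(P)$ size $O(\sqrt\tau)$. The bracketing entropy at size $\delta$ is $O(\delta^{-2p/m})$, and its square root is integrable at zero because $m>p$. By (E2), the functions

$$f_{u,w,x}=\mathbf 1_{\{U\le u+x(Z)\}}\mathbf 1_{\{W\le w\}},\qquad x\in\mathcal B,$$

form a Donsker class. Moreover,

$$P(f_{u,w,x}-f_{u,w,0})^2\lesssim\mathbb E|x(Z)|\lesssim\|x\| .$$

Proposition A.1 (i)–(ii) and (E3) now give, uniformly in $(u,w)$,

$$\hat F_{\hat UW}(u,w)-\hat F_{UW}(u,w)=\int\!\!\int_u^{u+\hat\Delta(z)}\Gamma_{v,w}(z)\,dv\,dz+o_P(n^{-1/2}).$$

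By Assumption 3.3 (i), the integral differs from $\langle\hat\Delta,\Gamma_{u,w}\rangle$ by at most $C\|\hat\Delta\|^2=o_P(n^{-1/2})$. ∎

In their Section A.4, BF treat the corresponding brackets as having size $O(\tau)$, although their calculation gives $O(\sqrt\tau)$. The correct count requires smoothness above $p$ instead of $p/2$. Proposition A.1 (ii) supplies this without a new assumption.

### A.3 Proofs of the results in Section 3

*Proof of Theorem 3.1.* Apply Lemma A.2 at $(u,w)$ and at $(u,\infty)$. Omitting arguments, we obtain uniformly

$$n^{-1/2}\mathbb G_n=\hat F_{UW}-\hat F_U\hat F_W+\langle\hat\Delta,\rho_{u,w}\rangle-\langle\hat\Delta,\Gamma_{u,\infty}\rangle(\hat F_W-F_W)+o_P(n^{-1/2}).$$

We also have the identity

$$\hat F_{UW}-\hat F_U\hat F_W=P_n\big[(\mathbf 1_{\{U\le u\}}-F_U)(\mathbf 1_{\{W\le w\}}-F_W)\big]-(\hat F_U-F_U)(\hat F_W-F_W).$$

The factor $\hat F_W-F_W$ is uniformly $O_P(n^{-1/2})$ by (E2). In both displays, it multiplies a term that is uniformly $o_P(1)$. Since $\sup_{u,w}\|\rho_{u,w}\|_{2a}<\infty$, Proposition A.1 (iii) applies to $\langle\hat\Delta,\rho_{u,w}\rangle$ and gives the expansion.

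Finally, Lemma A.3 gives $\sup|B_n|\lesssim\sqrt n\,h^{b\wedge l}$. This tends to zero by (A.1) if $l\ge b\wedge2t$. ∎

*Proof of Proposition 3.1.* If $f_{ZW}\in L_2$, then $T$ is compact. Fix $x\ne0$ in $L_2(\mathbf R^p)$. Its translates $x_y=x(\cdot-y)$ converge weakly to zero as $|y|\to\infty$, so $\|Tx_y\|\to0$. But $\|x_y\|_{-a}=\|x\|_{-a}>0$ for all $y$. ∎

### A.4 Auxiliary results

**Lemma A.3.** *Let Assumptions 3.1, 3.2, and 3.4 hold. Put $\psi=2\varphi-S\varphi$, $e=\hat r-\hat T\psi$, and $\xi=P_n[UK_h(W-\cdot)]$. Then*

$$\|\psi\|_b\lesssim1,\quad\|\varphi-S\varphi\|\lesssim h^{b\wedge l},\quad\|D\|_{\rm op}\lesssim_P\zeta,\quad\|e-\xi\|=o_P(n^{-1/2}),\quad\|e\|\lesssim_P\eta .$$

*Proof.* The operator $S$ is a Fourier multiplier with bounded symbol $\chi(h\omega)$. The moment conditions on $K$ give $|1-\chi(\omega)|\lesssim1\wedge|\omega|^l$. Thus $S$ is uniformly bounded on every $H^v$, and

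$$\|(I-S)^jx\|\lesssim h^v\|x\|_v,\qquad0\le v\le jl,\quad j=1,2. \tag{A.5}$$

This proves the first two claims.

The same multiplier bound on $\mathcal Z\times\mathbf R^q$ gives $\|\mathbb E\hat f_{ZW}-f_{ZW}\|\lesssim h^t$. We have $\|K_h\|^2\lesssim h^{-q}$ on $\mathbf R^q$ and $\|K_h\|^2\lesssim h^{-p}$ on $\mathcal Z$. On the torus, the latter follows from Parseval's identity, since bounded variation gives $|\chi(\omega)|\lesssim\prod_j(1+|\omega_j|)^{-1}$. Therefore $\mathbb E\|\hat f_{ZW}-\mathbb E\hat f_{ZW}\|^2\lesssim(nh^{p+q})^{-1}$, and

$$\|D\|_{\rm op}\le\|\hat f_{ZW}-f_{ZW}\|\lesssim_P\zeta .$$

Next, $\hat T\psi=P_n[(S\psi)(Z)K_h(W-\cdot)]$ and $\varphi-S\psi=(I-S)^2\varphi$. Calling the last function $y$, we get $e-\xi=P_n[y(Z)K_h(W-\cdot)]$. This average has mean $S^*Ty$, so

$$\mathbb E\|e-\xi\|^2\lesssim\|S^*Ty\|^2+\eta^2\,\mathbb Ey^2(Z)\lesssim\|y\|^2\lesssim h^{2(b\wedge2t)}=o(n^{-1})$$

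by (A.5) and (A.1). Finally, $\xi$ is centered, so $\mathbb E\|\xi\|^2\lesssim\eta^2$. ∎

We used the following published results.

**(E1)** Let $m>p/2$, and let $\mathcal B$ be a ball in $H^m(\mathcal Z)$. For $\tau\in(0,1)$, $\mathcal B$ is covered by at most $\exp(C\tau^{-p/m})$ brackets of $L_1(P_Z)$ size $\tau$. On the torus, this holds for every law of $Z$, by the uniform-norm entropy bound of Birman and Solomjak (1967). On $\mathbf R^p$, it holds if $\mathbb E|Z|^\nu<\infty$ for some $\nu>m-p/2$; see Nickl and Pötscher (2007, Theorem 1 and Corollary 4).

**(E2)** A uniformly bounded class $\mathcal F$ with $\int_0^1\sqrt{\log N_{[\,]}(\delta,\mathcal F,L_2(P))}\,d\delta<\infty$ is Donsker. The indicators of lower orthants form a Donsker class. The pairwise products of two uniformly bounded Donsker classes form a Donsker class. See van der Vaart and Wellner (1996, Sections 2.5 and 2.10).

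**(E3)** Suppose that $\{f_{\theta,x}:\theta\in\Theta,\ x\in\mathcal B\}$ is Donsker, $0\in\mathcal B$, $\Pr(\hat x\in\mathcal B)\to1$, and $\sup_\theta P(f_{\theta,\hat x}-f_{\theta,0})^2=o_P(1)$. Then $\sup_\theta|(P_n-P)(f_{\theta,\hat x}-f_{\theta,0})|=o_P(n^{-1/2})$. See van der Vaart and Wellner (2007, Theorem 2.1).
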